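# Quillen complexes of classical groups in cross characteristic are Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quillen proved in 1978 that the poset of nontrivial elementary abelian $\ell$-subgroups of $\mathrm{GL}_n(k)$ is homotopy Cohen–Macaulay if $k$ contains a primitive $\ell$th root of unity. We prove this for every field of characteristic different from $\ell$, and for all finite symplectic, orthogonal and unitary groups at odd linear primes. At the other odd primes we prove that the poset is Cohen–Macaulay over $\mathbb Q$, in every dimension, provided $q\ge4$ or $\ell\ge7$.

## 1. Introduction

Let $\mathcal A_\ell(G)$ be the poset of nontrivial elementary abelian $\ell$-subgroups of a group $G$. For a finite group of Lie type in characteristic $\ell$, it is homotopy equivalent to the Tits building [Q]. In other characteristics it has remained open, even for $\mathrm{GL}_n(q)$, whether its homology is concentrated in one degree.

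Throughout, $V$ is a finite-dimensional vector space over a field $k$ of characteristic different from $\ell$. The group $G=G(V)$ is one of the following:

- $\mathrm{GL}(V)$, with $k$ and $\ell$ otherwise arbitrary;
- the full isometry group of a symplectic or quadratic form over $k=\mathbb F_q$, or of a Hermitian form over $k=\mathbb F_{q^2}$. Here $\ell$ is odd, and the associated bilinear or sesquilinear form is nondegenerate.

Let $\zeta$ be a primitive $\ell$th root of unity, $K=k(\zeta)$ and $e=[K:k]$. Regard $\mathrm{Gal}(K/k)$ as a subgroup of $\mathbb F_\ell^\times$. Put $s=-1$ for symplectic and quadratic forms, and $s=-q$ for Hermitian forms. The prime $\ell$ is *unitary* if there is a form and $s\in\mathrm{Gal}(K/k)$, and *linear* otherwise. Thus $\ell$ is always linear for $\mathrm{GL}$. It is linear for $\mathrm{Sp}$ and $\mathrm O$ when $q$ has odd order modulo $\ell$, and for $\mathrm{GU}$ when $-q$ has even order modulo $\ell$.

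**Theorem A.** If $\ell$ is linear, then $\mathcal A_\ell(G)$ is homotopy Cohen–Macaulay. In particular, for every field $k$ of characteristic different from $\ell$, the poset $\mathcal A_\ell(\mathrm{GL}_n(k))$ is homotopy Cohen–Macaulay of dimension $\lfloor n/e\rfloor-1$.

**Theorem B.** If $\ell$ is unitary, and $q\ge4$ or $\ell\ge7$, then $\mathcal A_\ell(G)$ is Cohen–Macaulay over $\mathbb Q$.

The same statements hold for $\mathrm{PSp}$ and $\mathrm P\Omega$, for $\mathrm{PSL}_n(q)$ when $\ell\nmid q-1$, and for $\mathrm{PSU}_n(q)$ when $\ell\nmid q+1$, since these groups have the same poset as $G$.

Three pairs $(q,\ell)$ are excluded from Theorem B. For $(2,3)$ the conclusion is false (Remark 3.3). The pairs $(2,5)$ and $(3,5)$ arise only for symplectic and orthogonal groups, and we leave them open.

### Previous results

- Quillen [Q, Theorem 12.4] proved Theorem A for $\mathrm{GL}_n(k)$ when $e=1$.
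- Das [D1] proved that $\mathcal A_\ell(\mathrm{GL}_n(q))$ is simply connected when the $\ell$-rank is at least 3. For other classical groups he obtained Cohen–Macaulay results when $\ell\mid q-1$, and simple connectivity in further cases [D2].
- Piterman, Shareshian and Welker [PSW] proved that the poset of split Levi subgroups is Cohen–Macaulay in every type. Through Rossi's homotopy equivalence [R], this applies to suitable primes $\ell\mid q-1$.
- For $\mathrm{GU}_n(q)$ with $\ell\mid q+1$, the Cohen–Macaulay property was known for $q$ exponentially large in $n$ [DGM, PW1], and over $\mathbb Q$ for $n<q+3$ [PW1, PW2].

The work on Quillen's conjecture [AS, DR, O] concerns the complementary problem of finding nonzero homology. What is new here is full connectivity at linear primes for arbitrary $e$, and rational vanishing at unitary primes with no bound on the dimension.

### Method

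We start from the idea of Koonin [K, §3], found independently by Miller [M], for the poset of eigenspaces of a reflection group. The eigenspaces inside a given one form the intersection lattice of an arrangement, and those containing it form a poset of the same kind for a smaller group. Section 3 proves the analogous two-sided description for $\mathcal A_\ell(G)$. It reduces both theorems to the connectivity of a poset of partial $K$-vector space structures on $V$.

Sections 4 and 5 prove this connectivity at linear primes. The main step is that a rank selection of Charney's split building over $k$ is generated, in a homotopical sense, by split buildings over $K$. Section 6 treats unitary primes by spectral estimates that do not depend on the rank.

## 2. Topological tools

Posets have finite dimension and are identified with their order complexes. A poset is *$d$-spherical* if it has dimension $d$ and is $(d-1)$-connected. The empty poset is $(-1)$-spherical. A poset $X$ is *homotopy Cohen–Macaulay* if all maximal chains have the same length and $X$, $X_{<x}$, $X_{>x}$ and all open intervals are spherical. *Cohen–Macaulay over $\mathbb Q$* is defined in the same way with reduced rational homology.

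We use the following standard facts [Q, W].

**(T1)** The join of an $i$-connected and a $j$-connected complex is $(i+j+2)$-connected. If $P,P'$ have least elements, then $(P\times P')\setminus\{\hat0\}\cong(P\setminus\{\hat0\})*(P'\setminus\{\hat0\})$. The proper part of a product of two nontrivial bounded posets is the suspension of the join of their proper parts.

**(T2)** If $X'$ is obtained from $X$ by attaching cones along $i$-connected subcomplexes, then $X\to X'$ is $(i+1)$-connected. That is, it is bijective on $\pi_j$ for $j\le i$ and surjective on $\pi_{i+1}$.

**(T3)** A rank selection of a homotopy Cohen–Macaulay poset is homotopy Cohen–Macaulay. (Remove one rank at a time and use (T2).)

**Definition.** Let $X$ be $d$-spherical, and let $(X_\alpha)$ be a nonempty family of $d$-spherical subcomplexes. Let $X^+$ be $X$ with a cone attached along each $X_\alpha$. The family *generates* $X$ if $X^+$ is $d$-connected.

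For $d=-1$ this always holds. For $d\ge0$ it is equivalent to the following condition: every map out of $X$ that is null-homotopic on each $X_\alpha$ is null-homotopic. Indeed, such a map extends over $X^+$, and by (T2) the inclusion $X\to X^+$ is null-homotopic exactly when $X^+$ is $d$-connected. This gives the first of two rules.

**(G1)** Generation is preserved if we add $d$-spherical members, enlarge members to $d$-spherical subcomplexes, or replace each member by a family generating it.

**(G2)** Suppose $(X_\alpha)$ generates $X$ and, for each $\alpha$, the family $(X'_{\alpha\beta})_\beta$ generates $X'$. Then the complexes $X_\alpha*X'_{\alpha\beta}$ generate $X*X'$.

For (G2), coning off all $X_\alpha*X'$ in $X*X'$ gives a space homotopy equivalent to $X^+*X'$. So these subcomplexes generate, by (T1). Repeat in the second factor and use (G1).

For a poset map $f:X\to Y$ and $y\in Y$, put
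$$\Lambda_y=f^{-1}(Y_{\le y})*Y_{>y}.$$
Call $f$ *$d$-good* if $\dim X=d$, and $Y$ and all $\Lambda_y$ are $d$-spherical. Part (a) below is a form of Quillen's fibre theorem.

**Lemma 2.1.** Let $f:X\to Y$ be $d$-good.

(a) $X$ is $d$-spherical.

(b) Suppose $f$ restricts to $d$-good maps $X_\alpha\to Y_\alpha$ of subposets, with corresponding joins $\Lambda_{\alpha,y}$. Suppose the $Y_\alpha$ generate $Y$ and, for each $y$, the $\Lambda_{\alpha,y}$ with $y\in Y_\alpha$ generate $\Lambda_y$. Then the $X_\alpha$ generate $X$.

*Proof.* Let $M=X\sqcup Y$ be the mapping cylinder poset, in which $x<y$ if $f(x)\le y$. It deformation retracts onto $Y$. Build $M$ from $X$ by adding the elements of $Y$ in order of decreasing height. Each $y$ is attached along $\Lambda_y$. So $X\to M$ is $d$-connected, which proves (a).

For (b), form $M^+$ by coning off the subposets $X_\alpha\sqcup Y_\alpha$. Then $M^+\simeq Y^+$ is $d$-connected. When $M^+$ is built from $X^+$, each $y$ is attached along the $d$-connected complex $\Lambda_y^+$. So $X^+\to M^+$ is $(d+1)$-connected, and $X^+$ is $d$-connected. ∎

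**Lemma 2.2** (compare [BWW]). Let $f:X\to Y$ be a poset map such that each $f^{-1}(Y_{\le y})$ is $(\dim Y_{\le y}-1)$-connected. Then $Y$ is a homotopy retract of $X$.

*Proof.* By induction on skeleta, construct a continuous map $\sigma:Y\to X$ sending each simplex with greatest vertex $y$ into $f^{-1}(Y_{\le y})$. Both $f\sigma$ and the identity send this simplex into the cone $Y_{\le y}$, so they are homotopic. ∎

## 3. The two-sided reduction

Let $C\le\mathbb F_\ell^\times$ be generated by $\mathrm{Gal}(K/k)$ and, if there is a form, by $s$. Let $\mathcal P(V)$ be the set of $g\in G$ of order $\ell$ whose eigenvalues lie in $\{1\}\cup\{\zeta^c:c\in C\}$. Write $[g]=(g-1)V$, so that $V=[g]\oplus V^g$. Order $\mathcal P(V)$ by
$$g\le h\iff g\text{ and }h\text{ commute and agree on }[g].$$

Let $\mu$ be the minimal polynomial of $\zeta$ over $k$. Then $W_g=\ker\mu(g)$ is a $K$-space on which $g$ acts as $\zeta$. Call $\dim_KW_g$ the *rank* of $g$. A *$K$-structure* on a $k$-space means a $K$-vector space structure extending its $k$-structure. The standard description of semisimple elements [Wa] gives three cases.

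- **$G=\mathrm{GL}(V)$.** Here $[g]=W_g$. The elements of $\mathcal P(V)$ correspond to nonzero, not necessarily unital, $k$-algebra maps $\varphi:K\to\mathrm{End}(V)$, by $g=\varphi(\zeta)+1-\varphi(1)$.
- **A form, with $\ell$ linear.** Here $[g]=W_g\oplus W_g'$, a sum of two totally singular subspaces in perfect duality. The elements of $\mathcal P(V)$ correspond to such pairs with a $K$-structure on the first member.
- **$\ell$ unitary.** Here $[g]=W_g$ is a nondegenerate Hermitian $K$-space, and the form on $[g]$ is obtained from the Hermitian form by a trace.

The centralizer of $g$ is $\mathrm{GL}(W_g)\times G(V^g)$ in the first two cases and $\mathrm{GU}(W_g)\times G(V^g)$ in the third.

For a nonzero $K$-space $W$, let $\mathcal B(W)$ be the poset of $K$-linear idempotents other than $0,1$, ordered by $p\le p'$ if $pp'=p'p=p$. In the unitary case, $W$ is Hermitian and we take only self-adjoint idempotents. Then $\mathcal B(W)$ is the poset of proper nonzero nondegenerate subspaces. In all cases,
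$$\mathcal P(V)_{<g}\cong\mathcal B(W_g),\qquad \mathcal P(V)_{>g}\cong\mathcal P(V^g).\tag{1}$$
Elements of equal rank are conjugate, by Witt's theorem when there is a form. Hence all maximal elements have the same rank $a(V)$, and $a(V^g)=a(V)-\operatorname{rank}g$.

Let $E\in\mathcal A_\ell(G)$. Grouping the weights of $E$ on $V\otimes_kK$ into $C$-orbits gives a decomposition over $k$,
$$V=V^E\oplus V_1\oplus\dots\oplus V_r.$$
It is orthogonal if there is a form. Call $V_1,\dots,V_r$ the *blocks* of $E$. On $V_i$, the group $E$ induces a cyclic group of order $\ell$. Extended by the identity on the other summands, this group has a generator $g_i\in\mathcal P(V)$, and $g_i^c\in\mathcal P(V)$ exactly when $c\in C$.

Put $\bar E=\langle g_1,\dots,g_r\rangle$. Enlarging $E$ refines the decomposition, so $E\mapsto\bar E$ is an order-preserving closure operator. Let $\mathcal L(V)$ be the poset of closed subgroups.

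Let $\mathcal D(W)$ be the poset of unordered decompositions of $W$ into at least two nonzero $K$-subspaces, orthogonal in the unitary case. Finer decompositions are larger.

**Lemma 3.1.** Let $E=\langle g_1,\dots,g_r\rangle\cong\mathbb F_\ell^r$ be closed, and put $W_i=W_{g_i}$.

(a) $E\cap\mathcal P(V)$ is the face poset of the join of $r$ copies of the discrete set $C$. The poset $\mathcal L(V)_{\le E}$ consists of the nonzero flats of the arrangement $x_i=0$, $x_i=cx_j$ ($i\ne j$, $c\in C$).

(b) $\mathcal L(V)_{>E}$ is homeomorphic to $\mathcal D(W_1)*\dots*\mathcal D(W_r)*\mathcal L(V^E)$.

*Proof.* (a) The elements of $E\cap\mathcal P(V)$ are the nonzero vectors in $(C\cup\{0\})^r$, ordered by restriction of support. A closed subgroup of $E$ is precisely a subgroup generated by such vectors with disjoint supports. These subgroups are the nonzero flats.

(b) Let $E'\ge E$ be closed. Each block of $E'$ lies in some $V_i$ or in $V^E$. So $E'=E_1'\times\dots\times E_r'\times E_0'$, where $E_0'$ is trivial or belongs to $\mathcal L(V^E)$.

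For $i\ge1$, the group $E_i'$ acts diagonalizably on $W_i$. Its weights there all take the value $\zeta$ at $g_i$, so they lie in distinct $C$-orbits. Thus its blocks correspond to its weight spaces in $W_i$, and $E_i'$ consists of all maps acting on each weight space by an $\ell$th root of unity. Every decomposition of $W_i$ (orthogonal in the unitary case) arises in this way.

Therefore $\mathcal L(V)_{\ge E}$ is the product of the posets in the statement, each with a least element adjoined. Apply (T1). ∎

**Proposition 3.2.** Fix $k$, $\ell$ and the type of form, if any. Suppose $\mathcal P(V)$ is $(a(V)-2)$-connected for all $V$, and $\mathcal B(W)$ is $(\dim_KW-3)$-connected for all $W$. Then every $\mathcal A_\ell(G(V))$ is homotopy Cohen–Macaulay of dimension $a(V)-1$. The same implication holds for rational homology.

*Proof.* Put $a=a(V)$ and $\mathcal A=\mathcal A_\ell(G)$. Send a nonempty chain in $\mathcal P(V)$ to the subgroup it generates, which is closed. If $E$ is closed of rank $r$, the preimage of $\mathcal L(V)_{\le E}$ is $(r-2)$-connected by Lemma 3.1(a). By Lemma 2.2, $\mathcal L(V)$ is a homotopy retract of $\mathcal P(V)$.

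Similarly, a chain in $\mathcal B(W)$ determines a decomposition of $W$. If $\delta$ has $r$ parts, then $\mathcal D(W)_{\le\delta}$ has dimension $r-2$. Its preimage consists of the chains in the proper part of a Boolean lattice, so is an $(r-2)$-sphere. Hence $\mathcal D(W)$ is a homotopy retract of $\mathcal B(W)$.

A maximal element of $\mathcal A$ is closed, and by Lemma 3.1(b) it has $\dim_KW_i=1$ for all $i$ and $a(V^E)=0$. So it has rank $a$. The posets $\mathcal A_{<E}$ and the open intervals of $\mathcal A$ are buildings over $\mathbb F_\ell$. Also $\mathcal A\simeq\mathcal L(V)$ is $(a-2)$-connected.

If $E$ is not closed, then $\mathcal A_{>E}\simeq\mathcal L(V)_{\ge\bar E}$ is contractible. If $E$ is closed of rank $r$, then $\mathcal A_{>E}\simeq\mathcal L(V)_{>E}$. By Lemma 3.1(b), its connectivity is at least
$$\sum_i(\dim_KW_i-3)+(a(V^E)-2)+2r=a-r-2,$$
as required. The argument applies equally to rational homology. ∎

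**Remark 3.3.** Suppose there is a form, $(q,\ell)=(2,3)$ and $a(V)\ge3$. Choose a closed $E$ with $a(V^E)=0$ and with spaces $W_i$ of dimensions $3,1,\dots,1$. Then the one-dimensional poset $\mathcal A_{>E}$ is homotopy equivalent to $\mathcal D(\mathbb F_4^3)$. This is disconnected, because each of the 12 nondegenerate points lies in exactly one orthogonal frame (see also [PW1]). So $\mathcal A_3(G)$ is not Cohen–Macaulay over any field.

## 4. Field structures generate the split building

In this section there is no form, and $K/k$ may be any field extension of finite degree $e$. Unless stated otherwise, **all spaces, subspaces and images of idempotents have $k$-dimension divisible by $e$.** Put $\operatorname{rk}V=(\dim V)/e$. For $U\le V$, define four posets:

- $T(V)$, the proper nonzero subspaces;
- $T(V,U)$, the nonzero subspaces $W$ with $W\cap U=0$;
- $S(V)$, the idempotents other than $0,1$;
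- $S(V,U)$, the nonzero idempotents $p$ with $pU=0$.

Let $J$ be a $K$-structure on $V$, for which $U$ is a $K$-subspace when $U$ is present. A superscript $J$ denotes the subposet of $K$-subspaces or of $K$-linear idempotents. These subposets are the same four constructions over the field $K$, with $e=1$.

We use two maps. A bar denotes the image of a subspace in a quotient. The first map is
$$S(V,U)\to T(V,U),\quad p\mapsto\operatorname{im}p,\qquad \Lambda_W\cong S\big((V/U)^*,\bar W^\perp\big)*T(V/W,\bar U).\tag{2}$$
To identify the first factor, note that an idempotent with $pU=0$ and $\operatorname{im}p\le W$ is the same as an idempotent of $V/U$ with image in $\bar W$. Now transpose. The second map is
$$S(V)\to T(V)^{\mathrm{op}},\quad p\mapsto\ker p,\qquad \Lambda_U\cong S(V,U)*T(U).\tag{3}$$

The next lemma is essentially known; see [Ch], and [KL] for related arguments.

**Lemma 4.1.** Put $a=\operatorname{rk}V\ge1$ and $b=\operatorname{rk}(V/U)$. Then $T(V)$ and $S(V)$ are homotopy Cohen–Macaulay of dimension $a-2$. The poset $T(V,U)$ is homotopy Cohen–Macaulay of dimension $b-1$, and $S(V,U)$ is $(b-1)$-spherical. The maps (2) and (3) are $(b-1)$-good and $(a-2)$-good respectively.

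*Proof.* For $T(V)$, use the Solomon–Tits theorem and (T3). The relative posets are cones if $U=0$ and empty if $U=V$. Otherwise we use induction on $\dim V$.

For $T(V,U)$ we may assume $e=1$, by (T3). Choose a hyperplane $H$ not containing $U$, and remove the lines not in $H$. What remains retracts onto $T(H,U\cap H)$ by $W\mapsto W\cap H$. A removed line $W$ has link $T(V/W,\bar U)$. Thus $T(V,U)$ is $(b-1)$-spherical by (T2). Its intervals are again of the two types $T$.

Sphericity of $S(V,U)$ now follows by induction from (2) and Lemma 2.1(a). Sphericity of $S(V)$ follows from (3). Every interval of $S(V)$ has the form $S(V')$. ∎

For the rest of this section, assume $e\ge2$.

**Lemma 4.2.** Let $I$ be a $K$-structure on $U$. Then $T(V,U)$ is generated by the $T^J(V,U)$, where $J$ runs over the $K$-structures on $V$ extending $I$.

*Proof.* We use induction on $\dim V$. The cases $U=0$ and $U=V$ are trivial, so assume $0\ne U\ne V$.

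*The case $b=1$.* The poset is the set of complements to $U$, a torsor under $\mathrm{Hom}_k(V/U,U)$. Suppose two complements differ by an isomorphism $h$ onto a $K$-line of $U$. Then both lie in one $T^J(V,U)$: give the first complement the $K$-structure that makes $h$ linear.

Such maps $h$ generate $\mathrm{Hom}_k(V/U,U)$ additively. Indeed, given a rank-one map $u\otimes\lambda$, choose $0\ne v\in\ker\lambda$, using $e\ge2$. Choose a $k$-isomorphism $h:V/U\to Ku$ with $h(v)=u$. Then $u\otimes\lambda=h\circ(1+v\otimes\lambda)-h$. So $T(V,U)^+$ is connected.

*The case $b\ge2$.* Adjoin to $T(V,U)$ all subspaces $D$ of dimension $e+1$ with $D\cap U=0$. Since $e<e+1<2e$, the result is $b$-spherical, by Lemma 4.1 for $e=1$ and (T3). So the links
$$\{W:W<D\}*\{W:W>D\}$$
generate $T(V,U)$. The first factor is discrete. By (G2) and (G1), $T(V,U)$ is generated by the subposets
$$\{W_1,W_2\}*\{W:W>D\},\qquad W_1\ne W_2,\quad W_1,W_2<D.\tag{4}$$

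Fix one of them, and choose a $K$-hyperplane $U_1$ of $U$. Since $D\cap U=0$, the projection $U\to U/U_1$ extends to a $k$-linear map $V\to U/U_1$ whose kernel on $D$ is a line outside $W_1\cup W_2$. Its kernel $H$ satisfies
$$H\cap U=U_1,\qquad H+U=V=H\oplus W_1=H\oplus W_2.$$
The subposet (4) is contained in
$$Y=\{W\in T(V,U):W\le H\text{ or }W\ge W_1\text{ or }W\ge W_2\}.$$
The poset $Y_0=Y\setminus\{W_1,W_2\}$ deformation retracts onto $T(H,U_1)$ by $W\mapsto W\cap H$. The link of $W_i$ in $Y$ is $T(V/W_i,\bar U)$. Thus $Y$ is $(b-1)$-spherical.

Let $\mathcal J$ be the set of extensions $J$ of $I$ for which $H$ is a $K$-subspace. Restriction identifies $\mathcal J$ with the set of $K$-structures on $H$ extending $I|_{U_1}$. For $J\in\mathcal J$, the same argument shows that $Y^J=Y\cap T^J(V,U)$ is $(b-1)$-spherical. By (G1), it suffices to show that these $Y^J$ generate $Y$.

Form $Y^+$ with this family, and let $Y_0^+$ be obtained by deleting $W_1,W_2$. The retraction $W\mapsto W\cap H$ preserves each $Y^J\cap Y_0$. So $Y_0^+\simeq T(H,U_1)^+$, which is $(b-1)$-connected by induction.

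The link of $W_i$ in $Y^+$ is $T(V/W_i,\bar U)$, with one cone for each $J\in\mathcal J$ making $W_i$ a $K$-subspace. Every $K$-structure on $V/W_i$ extending $I$ on $\bar U$ arises from such a $J$. To see this, transport it along $H\cong V/W_i$ and take the corresponding $J\in\mathcal J$. The projection $V\to V/W_i$ is then $K$-linear on $H$ and on $U$, hence on $V$.

By induction, both links are $(b-2)$-connected. By (T2), $Y^+$ is $(b-1)$-connected. ∎

**Lemma 4.3.** $T(V)$ is generated by the $T^J(V)$, where $J$ runs over all $K$-structures on $V$.

*Proof.* We may assume $a=\operatorname{rk}V\ge2$. Adjoin the subspaces $D$ of dimension $(a-1)e-1$. As above, $T(V)$ is generated by subposets $\{W:W<D\}*\{H_1,H_2\}$, where $H_1,H_2>D$ have codimension $e$. Two subspaces of equal dimension have a common complement. If $U$ is one for $H_1,H_2$, then this subposet lies in the $(a-2)$-spherical poset $T(V,U)$. Apply Lemma 4.2 and (G1). ∎

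**Proposition 4.4.**

(a) For any $K$-structure $I$ on $U$, the poset $S(V,U)$ is generated by the $S^J(V,U)$ with $J$ extending $I$.

(b) $S(V)$ is generated by the $S^J(V)$.

*Proof.* (a) We may assume $0\ne U\ne V$, and use induction on $\dim V$. Apply Lemma 2.1(b) to (2) and its restrictions $S^J(V,U)\to T^J(V,U)$. These maps are good by Lemma 4.1. The condition on the target is Lemma 4.2. It remains to consider $\Lambda_W$.

By Lemma 4.2, the factor $T(V/W,\bar U)$ is generated by the subposets given by $K$-structures $J_2$ on $V/W$ extending $I$. Each $J_2$ induces a $K$-structure on $V/(U+W)$, and so on its dual $\bar W^\perp$.

For fixed $J_2$, apply induction to $S((V/U)^*,\bar W^\perp)$. It is generated by the subposets given by $K$-structures $J_1$ on $V/U$ inducing that same structure on $V/(U+W)$. Since $U\cap W=0$,
$$V=V/U\times_{V/(U+W)}V/W.$$
So each pair $(J_1,J_2)$ comes from a $K$-structure $J$ on $V$ that extends $I$ and makes $W$ a $K$-subspace. By (G2), the $\Lambda_{J,W}$ generate $\Lambda_W$.

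(b) Apply Lemma 2.1(b) to (3). The condition on the target is Lemma 4.3. In $\Lambda_U=S(V,U)*T(U)$, the factor $T(U)$ is generated by the $T^I(U)$. For each $I$, part (a) applies to the other factor. Use (G2). ∎

## 5. Proof of Theorem A

**Proposition 5.1.** Let $G=\mathrm{GL}(V)$ with $\dim V=ae$. Then $\mathcal P(V)$ is $(a-1)$-spherical.

*Proof.* The cases $a\le1$ are clear. If $e=1$, the poset has a greatest element. So let $a,e\ge2$, and use induction on $a$.

View elements of $\mathcal P(V)$ as algebra maps $\varphi:K\to\mathrm{End}(V)$. The maximal elements are the $K$-structures $J$ on $V$. Let $X$ be the subposet of nonmaximal elements, and consider
$$f:X\to S(V),\qquad f(\varphi)=\varphi(1).$$
Here $\Lambda_y\cong\mathcal P(yV)*S((1-y)V)$, so $f$ is $(a-2)$-good by induction. We use two families of restrictions of $f$.

*First family.* For each $J$, the map $f$ restricts to an isomorphism from $X_J=\mathcal P(V)_{<J}$ onto $S^J(V)$. This restriction is $(a-2)$-good, since its joins $\Lambda_{J,y}$ are cones of dimension $a-2$.

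*Second family.* For $p\in S(V)$, let $X_p$ consist of the $\varphi\in X$ commuting with $p$. Let $Y_p$ consist of the $y\in S(V)$ that commute with $p$ and have $\dim ypV$ divisible by $e$. Then $f(X_p)\subseteq Y_p$.

The poset $Y_p$ is the proper part of the product of $S(pV)\cup\{0,1\}$ and $S((1-p)V)\cup\{0,1\}$. By (T1) and Lemma 4.1, it is homotopy Cohen–Macaulay of dimension $a-2$. The preimage in $X_p$ of $(Y_p)_{\le y}$ is homeomorphic to
$$\mathcal P(ypV)*\mathcal P(y(1-p)V),$$
which is $(\operatorname{rk}yV-1)$-spherical by induction. So $X_p\to Y_p$ is $(a-2)$-good. Moreover $\Lambda_{p,p}$ is the whole of $\Lambda_p$.

The targets of the first family generate $S(V)$, by Proposition 4.4(b). The second family supplies every $\Lambda_p$. By Lemma 2.1(b), the $X_J$ and the $X_p$ together generate $X$.

Each $X_J$ is null-homotopic in $\mathcal P(V)$, since it lies below $J$. Each $X_p$ lies in the poset of all $\varphi\in\mathcal P(V)$ commuting with $p$. That poset is homeomorphic to $\mathcal P(pV)*\mathcal P((1-p)V)$, so it is $(a-2)$-connected by induction. Since $\dim X_p=a-2$, the inclusion of $X_p$ in $\mathcal P(V)$ is also null-homotopic.

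Hence the inclusion $X\to\mathcal P(V)$ is null-homotopic. It is also $(a-2)$-connected, because $\mathcal P(V)$ is obtained by attaching cones along the $(a-3)$-connected posets $X_J$. Therefore $\mathcal P(V)$ is $(a-2)$-connected. ∎

*Proof of Theorem A.* Lemma 4.1, applied over $K$, gives the connectivity of $\mathcal B(W)$ required in Proposition 3.2. It remains to treat $\mathcal P(V)$ in the cases not covered by Proposition 5.1. Put $a=a(V)$.

If $G=\mathrm{GL}(V)$ and $e\nmid\dim V$, let $\mathcal O$ be the poset of all idempotents other than $0,1$. It is homotopy Cohen–Macaulay by Lemma 4.1.

If there is a form, let $\mathcal O$ be the poset of pairs $(U,U')$ of nonzero totally singular subspaces in perfect duality, ordered componentwise. Its order complex is the complex of opposite pairs of simplices in the polar building. Von Heydebreck [vH] proved that this complex is homotopy Cohen–Macaulay for every spherical building. Thickness is not required; see also [PSW, §§1–2].

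In either case, let $Y$ be the rank selection of $\mathcal O$ at dimensions $e,2e,\dots,ae$. Map $\mathcal P(V)$ to $Y$ by forgetting the $K$-structure. If $y$ has dimension $je$, the preimage of $Y_{\le y}$ is the poset $\mathcal P$ for $\mathrm{GL}_{je}(k)$. By Proposition 5.1 and (T3), the map is $(a-1)$-good. Lemma 2.1(a) and Proposition 3.2 complete the proof. ∎

## 6. Proof of Theorem B

Now let $\ell$ be unitary. Then $K=\mathbb F_{Q^2}$, where $Q=q^m$ and $\ell\mid Q+1$. For Hermitian forms, $m$ is odd. Under the hypothesis of Theorem B, either

- $m=1$ and $q\ge4$; or
- $m\ge2$, $Q\ge16$ and $Q/q\ge4$.

Indeed, if $Q\in\{2,3,4,8,9\}$ then $Q+1$ has no prime factor greater than 5.

### 6.1. A spectral criterion

For a graph, let $\lambda$ denote the second largest eigenvalue of the simple random walk. We use the following theorem of Grinbaum-Reizis and Oppenheim, which builds on work of Garland, Dymara–Januszkiewicz and Kassabov. It is [GO, Theorem 1.6] applied to the regular representation.

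**Theorem 6.1.** Let $X$ be a finite pure complex of dimension $n\ge2$ with $n+1$ vertex types, each facet having one vertex of each type. Suppose that a type-preserving group acts transitively on facets, and that all links of dimension at least 1, including $X$, are connected. Let $\lambda_{ij}$ be the value of $\lambda$ for the link of a face missing exactly the types $i,j$. If the matrix with diagonal entries 1 and off-diagonal entries $-\lambda_{ij}$ is positive definite, then $\tilde H_i(X;\mathbb Q)=0$ for $i<n$.

We apply this to $\mathcal B(W)$ and $\mathcal P(V)$, with rank as type. Transitivity follows from Witt's theorem. Links of nonconsecutive types are complete bipartite graphs, so the matrix is tridiagonal. Write $\lambda_i=\lambda_{i,i+1}$ for $1\le i\le n$. The matrix is positive definite if, for some $0<t<1$,
$$\lambda_i^2\le t(1-t)\quad(i<n),\qquad\lambda_n^2<t.\tag{5}$$
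Indeed, its pivots satisfy $t_1=1$ and $t_{i+1}=1-\lambda_i^2/t_i$. So $t_i\ge t$ for $i\le n$, and $t_{n+1}>0$.

We also use interlacing of singular values. Suppose a biregular bipartite graph with degrees $\nu,\nu'$ is an induced subgraph of a bipartite graph whose incidence matrix has second singular value $\sigma$. Then
$$\lambda^2\le\sigma^2/(\nu\nu').\tag{6}$$

**Proposition 6.2.** Let $W$ be a nondegenerate Hermitian space of any dimension over $\mathbb F_{Q^2}$, with $Q\ge3$. Then $\mathcal B(W)$ is Cohen–Macaulay over $\mathbb Q$. If $\dim W=3$, the graph $\mathcal B(W)$ has $\lambda\le1/(Q-1)$.

*Proof.* If $\dim W=3$, then $\mathcal B(W)$ is a $(Q^2-Q)$-regular induced subgraph of the incidence graph of the projective plane of order $Q^2$. That graph has $\sigma=Q$, so (6) gives the bound.

For $\dim W\ge3$, the orthogonality graph on nondegenerate points is connected [PW1, Theorem 1.1], so $\mathcal B(W)$ is connected. All intervals have the form $\mathcal B(W')$. Apply Theorem 6.1 and (5) with $t=1/2$. ∎

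If the form on $V$ is Hermitian and $m=1$, then $\mathcal P(V)$ has greatest element $\zeta\cdot1$ for $V\ne0$. Theorem B then follows from Propositions 3.2 and 6.2. We exclude this case from now on.

### 6.2. Rank two

Suppose $a(V)=2$, so that $\mathcal P(V)$ is a bipartite graph. An edge determines a decomposition $V=V_1\perp V_2\perp V_0$, where $V_1\perp V_2=K^2$ carries the standard Hermitian form and $a(V_0)=0$. The stabilizers of its endpoints are
$$L_1=\mathrm{GU}_1(Q)\times G(V_2\perp V_0),\qquad L_2=\mathrm{GU}_2(Q)\times G(V_0).$$

**Lemma 6.3.** If $m=1$, then $\lambda^2\le17/24$.

*Proof.* Send $g$ to its $\zeta$-eigenspace in $V\otimes_kK$. This embeds $\mathcal P(V)$ as an induced subgraph of the point-line graph of the polar space of $V\otimes_kK$. A vertex of rank 2 has degree $q^2-q$. A vertex of rank 1 has degree
$$\nu=\frac{|G(V_2\perp V_0)|}{(q+1)\,|G(V_0)|}.$$

In the symplectic case $V_0=0$. In the orthogonal case $V_0$ contains no anisotropic plane, so it is zero, a line or a hyperbolic plane. This leaves the following cases.

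| $G$ | $\nu$ | $\sigma^2$ | bound (6) |
|---|---|---|---|
| $\mathrm{Sp}_4$, $\mathrm O_5$ | $q^2-q$ | $2q^2$ | $2/(q-1)^2$ |
| $\mathrm O_4^+$ | $2$ | $q^2+1$ | $(q^2+1)/(2q^2-2q)$ |
| $\mathrm O_6^+$ | $q^2(q^2+1)$ | $2q^2(q^2+1)$ | $2/(q^2-q)$ |

Here $\sigma^2$ is the number of lines on a point plus the second eigenvalue of the collinearity graph. The first two rows are generalized quadrangles of orders $(q^2,q^2)$ and $(q^2,1)$, for which that eigenvalue is $q^2-1$. The last row is the Klein quadric, for which the two summands are $(q^2+1)^2$ and $q^4-1$. For $q\ge4$, each bound is at most $17/24$. ∎

A *quasi-reflection* is an isometry $r$ for which $(r-1)V$ is a $k$-line, called its residual line. It fixes the orthogonal complement of that line pointwise. Every line is a residual line, except singular lines in the orthogonal case. In dimension at least 5, the quasi-reflections generate $G$, and $G'$ is the quasisimple group $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$ or $\Omega(V)$. See [T] for these facts.

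**Lemma 6.4.** If $m\ge2$, then $\lambda^2\le207/208$.

*Proof.* Here $\dim V_2\ge3$ and $\dim V\ge6$. Let $\pi$ be a nontrivial irreducible unitary representation of $G$, with character $\chi$. Let $w$ be a unit vector fixed by $L_2$, and let $\delta$ be the squared distance from $w$ to $\pi^{L_1}$. By edge transitivity, $\lambda$ is the norm of the product of the averaging operators of $L_1$ and $L_2$ on the nontrivial part of the regular representation. So it suffices to prove $\delta\ge1/208$. We may assume $\pi^{L_1}\ne0$.

Put $\varepsilon(g)=\|gw-w\|$, and let $\kappa(g)^2$ be the mean of $\varepsilon^2$ on the conjugacy class of $g$. Both $\varepsilon$ and $\kappa$ are subadditive and invariant under inversion. Schur's lemma gives
$$\kappa(g)^2=2-2\operatorname{Re}\chi(g)/\chi(1).\tag{7}$$
On $L_1$ and its $L_2$-conjugates we have $\varepsilon^2\le4\delta$. The mean of $\varepsilon^2$ on any subgroup of $L_1$ is at most $2\delta$.

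*Step 1: every quasi-reflection $r$ has $\kappa(r)^2\le13\delta$.*

Let $(x,y,z)\in K\oplus K\oplus V_0$ span the residual line of $r$, and let $N:K\to\mathbb F_Q$ be the norm. Call $r$ *bad* if $(x,y)\ne0$ and $N(x)+N(y)=0$. If $r$ is not bad, then $\mathrm{GU}_2(Q)$ moves its residual line into $V_2\perp V_0$. So $r$ is $L_2$-conjugate into $L_1$, and $\varepsilon(r)^2\le4\delta$.

Suppose $r$ is bad, so that $y\ne0$. For $h\in H=G(V_2)\le L_1$, the conjugate $hrh^{-1}$ is bad exactly when $N(hy)=N(y)$. In the quadratic and Hermitian cases, the value of the form at $y$ is $\mathrm{Tr}_{\mathbb F_Q/\mathbb F_q}N(y)$. In the symplectic case, $H$ is transitive on nonzero vectors. So in all cases, by Witt's theorem, the orbit $Hy$ contains every $y'\ne0$ with $\mathrm{Tr}\,N(y')=\mathrm{Tr}\,N(y)$.

Thus the orbit contains at least $Q/q-1\ge3$ nonzero fibres of $N$, all of the same size. Hence $hrh^{-1}$ is bad for at most a third of the elements $h$. Among the other $h$, one has $\varepsilon(h)^2\le3\delta$. Therefore
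$$\varepsilon(r)^2\le\big(2\varepsilon(h)+\varepsilon(hrh^{-1})\big)^2\le(2\sqrt3+2)^2\delta\le30\delta.$$
Splitting a conjugacy class of quasi-reflections into $H$-orbits shows that at most a third of its members are bad. So every quasi-reflection has $\kappa(r)^2\le(\frac23\cdot4+\frac13\cdot30)\delta\le13\delta$.

*Step 2: a unipotent radical.*

Choose a hyperbolic pair $u,u'$, and put $V'=\langle u,u'\rangle^\perp$. Let $R$ be the group of isometries fixing $u$ and acting trivially on $u^\perp/ku$. Taking the $V'$-component of $gu'$ defines a surjective homomorphism $\rho:R\to V'$. The nonidentity elements of its kernel are quasi-reflections, and the kernel is trivial in the orthogonal case.

We claim that every element of $R$ is a product of at most four quasi-reflections. Let $r\in G(V')$ be a quasi-reflection and $g\in R$. The commutator $(grg^{-1})r^{-1}\in R$ is a product of two quasi-reflections, and its image under $\rho$ is $(1-r)\rho(g)$. As $g$ varies, this runs through the residual line of $r$.

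So in the symplectic and Hermitian cases, three factors suffice. In the orthogonal case, two suffice for an element with nonsingular image. A singular $v\in V'$ is the sum of the nonsingular vectors $v_1$ and $v-v_1$, for any nonsingular $v_1\in V'\cap v^\perp$. So four factors suffice, proving the claim.

By Step 1, $\kappa^2\le16\cdot13\,\delta=208\delta$ on $R$.

*Step 3: conclusion.*

Let $R'$ be the conjugate of $R$ defined by $u'$. The subgroup $\langle R,R'\rangle$ is normalized by the stabilizers of $ku$ and $ku'$, which generate $G$. It is not central, so it contains $G'$.

The subgroup $G(V_2)\le L_1$ maps onto $G/G'$, so $G=G'L_1$. Since $\pi$ is nontrivial and irreducible with $\pi^{L_1}\ne0$, it follows that $\pi^{G'}=0$. Thus $\pi^R\cap\pi^{R'}=0$, and $\dim\pi^R\le\chi(1)/2$. Averaging (7) over $R$ gives
$$208\delta\ge2-2\dim\pi^R/\chi(1)\ge1.\qquad∎$$

### 6.3. Higher rank

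Lemmas 6.3 and 6.4 show in particular that $\mathcal P(V)$ is connected when $a(V)=2$. Suppose $a=a(V)\ge3$, and choose $g_1<g$ of ranks $1$ and $a$. Their stabilizers contain $G([g_1]^\perp)$ and $\mathrm{GU}(W_g)$ respectively.

Let $r$ be a quasi-reflection, and let $x$ be the $W_g$-component of a vector spanning its residual line. Since $a\ge3$, some nondegenerate $K$-line of $W_g$ is orthogonal to $x$. This line is fixed pointwise by $r$, so $r$ is $\mathrm{GU}(W_g)$-conjugate into $G([g_1]^\perp)$. The two stabilizers therefore generate $G$. By transitivity on facets, $\mathcal P(V)$ is connected.

By (1) and Proposition 6.2, every link of dimension at least 1 in $\mathcal P(V)$ is connected. The links of consecutive types are copies of $\mathcal B(K^3)$, except for the last, which is the graph of §6.2. We check (5), with $n=a-1$.

- If $m=1$, then $\lambda_i^2\le1/9$ for $i<n$, and $\lambda_n^2\le17/24$. Take $t=3/4$.
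- If $m\ge2$, then $\lambda_i^2\le1/225$ for $i<n$, and $\lambda_n^2\le207/208$. Take $t=209/210$, for which $t(1-t)=209/44100>1/225$.

Theorem 6.1 gives $\tilde H_i(\mathcal P(V);\mathbb Q)=0$ for $i<a-1$. Propositions 6.2 and 3.2 now prove Theorem B. ∎
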